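\documentclass[12pt]{article}
\usepackage{amsmath}

\title{The scalar states $X(3960)$ and $X_0(4140)$ as two poles of one recoupling amplitude, and a bound for the $X(3915)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\maketitle

\begin{abstract}
Badalian and Simonov described the $X(3915)$, $X(3960)$ and $X_0(4140)$ in the Extended Recoupling Model by fitting a separate complex coupling to each state. We show that in the unitary form of this model the $X(3960)$ and $X_0(4140)$ poles determine each other. The relation is proved as two-sided bounds, valid for any number of higher channels coupled to $J/\psi\phi$ with any strength. If the LHCb parameters of the $X_0(4140)$ are read as a second-sheet pole, a $D_s^+D_s^-$ virtual state must lie between 3928.7 and 3933.1~MeV; the value extracted from the $X(3960)$ peak is 3928(3)~MeV. Conversely, a virtual state at 3928~MeV and a zero of the $D_s^+D_s^-$ amplitude at the $J/\psi\phi$ threshold force a pole with $4118<M<4135$~MeV and $45<\Gamma<77$~MeV. With three channels it has $M=4128(2)$~MeV and $\Gamma=65(8)$~MeV (input errors only), to be compared with the measured 4133(8) and 67(18)~MeV. We also prove that recoupling alone gives no ordinary resonance at the $X(3915)$, and we bound the $D^*\bar D^*$ weight of this state when $c\bar c$ levels are added.
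\end{abstract}

\section{Introduction}

Three scalar signals are reported between 3.9 and 4.2~GeV. The $X(3915)$, found in the $J/\psi\omega$ channel \cite{belle}, has $M=3922.1(1.8)$~MeV and $\Gamma=20(4)$~MeV \cite{pdg}. In $B^+\to D_s^+D_s^-K^+$ the LHCb sees a threshold peak, the $X(3960)$, followed by a dip \cite{lhcb}. A Breit--Wigner description of the dip gives the $X_0(4140)$, with
\be
M=(4133\pm6\pm6)~{\rm MeV},\qquad \Gamma=(67\pm17\pm7)~{\rm MeV}.
\label{exp}
\ee
The data also allow the dip to be a $J/\psi\phi$ threshold effect.

Badalian and Simonov \cite{bs} treated all three signals in the Extended Recoupling Model (ERM) \cite{sim}, where an open-charm pair and a charmonium--light meson pair pass into each other by an exchange of strings. A third channel was represented by a complex coupling, chosen anew for each state. Each mass and width thus required two fitted numbers, and the states were not related.

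Other coupled-channel studies have given the following results. Ji et al.\ \cite{ji1} described the $X(3960)$ peak by a bound or virtual $D_s^+D_s^-$ state at 3928(3)~MeV. This state was identified with the scalar signal in $D^+D^-$ in \cite{bayar,ji2}, while in \cite{two} the two are distinct. Ding and He \cite{dh} obtained the peak, but needed an extra Breit--Wigner term for the dip. Compact tetraquark assignments for both structures are given in \cite{li}. The work closest to ours is that of Yan \cite{yan}, who obtained both poles from the channels $D_s\bar D_s$, $J/\psi\phi$, $D_s^*\bar D_s^*$ by fitting three scattering and two production parameters to the spectrum. His poles lie at $3904^{+5}_{-15}$~MeV and $(4106^{+10}_{-58}-25i)$~MeV. The appearance of a dip at a strongly interacting threshold was explained in general by Dong, Guo and Zou \cite{dgz}.

In the present paper either pole is calculated from the other, instead of both being fitted. The result does not depend on where the set of higher channels is truncated, because our bounds hold for an arbitrary positive spectral function of these channels. The reduction of such a function to single-pole terms is a standard tool of the moment problem \cite{kn}. To our knowledge the bounds themselves are new. They are statements about the model defined in Section 2. All numbers follow by substitution into closed formulas, and no spectrum is fitted.

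The paper is organized as follows. Section 2 gives the unitary equations and the parameters. In Section 3 we find the mass regions where the ERM has no ordinary resonance. The bounds connecting the $X(3960)$ and $X_0(4140)$ are derived in Section 4 and compared with data in Section 5. Section 6 deals with the $X(3915)$, and Section 7 contains the conclusions.

\section{The unitary form of the Extended Recoupling Model}

For an $S$-wave channel with threshold $E_i$ and reduced mass $\mu_i$ we write
\be
a_i(E)=\nu_i-ik_i=\nu_i+\kappa_i,\qquad k_i^2=-\kappa_i^2=2\mu_i(E-E_i).
\ee
The loop integral of the ERM is $1/a_i$, and the two-channel poles are the zeros of $a_ia_j-z$ \cite{bs,sim}. We number the channels by their thresholds.

\medskip
{\bf The parameters of the channels} (in GeV; the $\nu_i$ are those of \cite{bs})
\begin{description}
\item{\bf 1)} $cs\bar c\bar s$: the channels $1,2,3$ are $D_s^+D_s^-$, $J/\psi\phi$, $D_s^{*+}D_s^{*-}$, with\\
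$E_i=3.9367,\ 4.1164,\ 4.2244$;\quad $\mu_i=0.984,\ 0.767,\ 1.056$;\\
$\nu_i=0.424,\ 0.265,\ 0.410$.
\item{\bf 2)} $cq\bar c\bar q$: the channels $1,2,3$ are $D\bar D$, $J/\psi\omega$, $D^*\bar D^*$, with\\
$E_i=3.7345,\ 3.8796,\ 4.0171$;\quad $\mu_i=0.934,\ 0.625,\ 1.004$;\\
$\nu_2=0.21$, $\nu_3=0.44$.
\end{description}
GeV units are used below unless stated otherwise.

A constant complex $z$ does not by itself define a unitary model. Between the thresholds of the pair $2,3$ the element $S=(a_2^*a_3-z)/(a_2a_3-z)$ obeys
\be
|S|^2=1-\frac{4k_2a_3\im z}{|a_2a_3-z|^2}.
\ee
This exceeds unity for $\im z<0$, the sign used for all three states in \cite{bs}. That sign can occur in the effective coupling of a true three-channel problem, but one must then check that real couplings can produce it. We therefore keep all channels explicitly.

Take the form factors $v_i^2(p)=2\pi/[\mu_i(p^2+\nu_i^2)]$. For them
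\be
\int\frac{d^3p}{(2\pi)^3}\,\frac{v_i^2(p)}{E_i+p^2/2\mu_i-E}=\frac1{a_i(E)}
\label{loop}
\ee
holds exactly. Let the interaction be $\sum_{i\ne j}M_{ij}|v_i\rangle\langle v_j|$ with real $M_{ij}=M_{ji}$. The Schr\"odinger equation for $u_i=\langle v_i|\psi_i\rangle$ becomes $(\hat M-i\hat k)u=0$, where $M_{ii}=\nu_i$. Its solutions are the poles of the unitary amplitude $\hat f=(\hat M-i\hat k)^{-1}$. String exchange connects open charm with hidden charm, so
\[
M_{12}=\sqrt{z_1},\qquad M_{23}=\sqrt{z_3},\qquad M_{13}=0 .
\]
Inverting the matrix gives
\be
f_{11}=\frac{b}{a_1b-z_1},\qquad f_{21}=\frac{-\sqrt{z_1}}{a_1b-z_1},\qquad b(E)=a_2(E)-\Sigma(E),
\label{f}
\ee
with $\Sigma=z_3/a_3$. The poles are the zeros of
\be
F(E)=a_2(E)-\Sigma(E)-\frac{z_1}{a_1(E)}.
\label{F}
\ee

Now replace channel 3 by any set of channels and discrete levels coupled to channel 2. They may interact with each other in any way, provided that their Hamiltonian $H_c$ has no spectrum below an energy $E_*$. If the coupling is $|v_2\rangle\langle\chi|+{\rm h.c.}$, their elimination gives $\Sigma=\langle\chi|(H_c-E)^{-1}|\chi\rangle$. We also allow a direct attraction $-c|v_2\rangle\langle v_2|$. By the spectral theorem, Eqs.~(\ref{f}) and (\ref{F}) then hold with
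\be
\Sigma(E)=c+\int_{E_*}^\infty\frac{d\rho(t)}{t-E},\qquad c\ge0,\quad d\rho\ge0 .
\label{Sigma}
\ee
We set $E_*=E_3$ and leave $z_1$, $c$ and $\rho$ arbitrary.

Equations (\ref{f})--(\ref{Sigma}) define the model. In it channel 1 interacts only through channel 2. The $\phi$ and $\omega$ widths are neglected, as are the $\eta_c\eta^{(\prime)}$ channels and the mixing of the strange and nonstrange systems.

Two unphysical sheets will be needed. Sheet II is reached by crossing the real axis between $E_1$ and $E_2$; on it $\im k_1<0$ and $\re\kappa_2>0$. Sheet III is reached between $E_2$ and $E_*$; on it $\im k_1<0$ and $\im k_2<0$. We call a pole $W=M-i\Gamma/2$ an \emph{ordinary resonance} if it lies on the sheet reached by crossing the real axis at $E=M$.

\section{The mass regions without ordinary resonances}

The motion of poles in two-channel models is a classical subject \cite{bkps}. Here we need a restriction that holds for every function (\ref{Sigma}).

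\medskip\noindent
{\bf Statement 1.} \emph{A pole on sheet III with $E_2\le M<E_*$ and $0<\Gamma\le2\nu_1^2/\mu_1$ must satisfy}
\be
E_*-M\le\frac{\nu_2^2}{4\mu_2}.
\label{window}
\ee

To prove it, put $d=E_*-M$ and $k_i(W)=p_i-iq_i$ for $i=1,2$. Then $p_i\ge q_i>0$ and $p_iq_i=\mu_i\Gamma/2$. Hence $q_1^2\le\mu_1\Gamma/2\le\nu_1^2$. Multiply each term of $F(W)$ by $E_*-W=d+i\Gamma/2$ and take the imaginary part:
\begin{align*}
\im[(E_*-W)a_2]&=p_2\left[\frac{q_2(\nu_2-q_2)}{\mu_2}-d\right],\\
\im\frac{E_*-W}{a_1}&=\frac{p_1d+(\nu_1-q_1)\Gamma/2}{|a_1|^2}>0,\\
\im[(E_*-W)\Sigma]&=\frac\Gamma2\left[c+\int\frac{(t-E_*)\,d\rho(t)}{|t-W|^2}\right]\ge0 .
\end{align*}
So $F(W)=0$ requires $d\le q_2(\nu_2-q_2)/\mu_2\le\nu_2^2/4\mu_2$, which is (\ref{window}). Further open channels coupled to channel 2, each with $\Gamma\le2\nu_i^2/\mu_i$, add terms of the same sign as channel 1 and do not change the result.

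The limit on $\Gamma$ exceeds 360~MeV for $\nu_1\ge0.424$. The right side of (\ref{window}) is 17.6~MeV for $J/\psi\omega$ and 22.9~MeV for $J/\psi\phi$. There is therefore no ordinary resonance of such width for
\be
3880\le M\le3999~{\rm MeV}\ \ (cq\bar c\bar q),\qquad 4117\le M\le4201~{\rm MeV}\ \ (cs\bar c\bar s).
\label{excl}
\ee
The masses 3920 and 4120~MeV given in \cite{bs} lie in these intervals, as do the measured ones. A recoupling pole near (\ref{exp}) cannot be on sheet III, and we look for it on sheet II, where it is also found in \cite{yan}.

\section{The relation between the $X(3960)$ and $X_0(4140)$ poles}

In this section the parameters are those of item {\bf 1)}. A virtual state is a zero of $F$ at $k_1=-iq$ with $q>0$. Its energy is $E_v=E_1-q^2/2\mu_1$, and there $a_1=\nu_1-q$.

\medskip\noindent
{\bf Statement 2.} \emph{Let $F$ vanish on sheet II at $W=(4133-33.5i)$~MeV. Then, for any $\Sigma$ of the form (\ref{Sigma}), there is a virtual state with}
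\be
3928.7~{\rm MeV}<E_v<3933.1~{\rm MeV}.
\label{Ev}
\ee

For the proof introduce $y=2(M-E)/\Gamma$ and $\sigma=\Gamma/[2(t-M)]$. Then
\[
\Sigma(E)=\int\frac{d\tau(\sigma)}{1+\sigma y},\qquad d\tau\ge0,\qquad 0\le\sigma\le\sigma_*=\frac{\Gamma}{2(E_*-M)}<0.367,
\]
and the point $\sigma=0$ carries the constant $c$. At $E=W$ we have $y=i$ and
\begin{align*}
a_2(W)&\equiv A'+iA''=0.39127+0.20349\,i,\\
1/a_1(W)&\equiv J'+iJ''=0.70446+1.18396\,i .
\end{align*}
The real and imaginary parts of $F(W)=0$ are
\be
A'=z_1J'+\int\frac{d\tau}{1+\sigma^2},\qquad A''=z_1J''-\int\frac{\sigma\,d\tau}{1+\sigma^2}.
\label{reim}
\ee
Put $C=A'J''-A''J'=0.31990$. Eliminating $z_1$ from (\ref{reim}) shows that the positive measure
\[
dw=\frac{J''+\sigma J'}{C(1+\sigma^2)}\,d\tau
\]
has total weight one. The second equation in (\ref{reim}) then gives
\[
z_1=\int dw\,\frac{A''+\sigma A'}{J''+\sigma J'} .
\]
Substituting $z_1$ and $d\tau$ into (\ref{F}), we obtain for real $E<E_1$
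\be
F(E)=\int\frac{Q(\sigma)\,dw}{(J''+\sigma J')(1+\sigma y)},\qquad
Q(\sigma)=(1+\sigma y)(U+\sigma V)-C(1+\sigma^2),
\label{Q}
\ee
where
\[
U=a_2(E)J''-\frac{A''}{a_1(E)},\qquad V=a_2(E)J'-\frac{A'}{a_1(E)} .
\]
The denominator in (\ref{Q}) is positive. All the unknown dynamics is now in $dw$, and it suffices to know the sign of the quadratic polynomial $Q$.

At $q=0.085$ one has $E=3.93303$, $y=5.969$, $a_2=0.79537$, $U=0.3414$, $V=-0.5939$, and
\[
Q=0.0215+1.444\,\sigma-3.865\,\sigma^2 .
\]
This function is concave and is positive at $\sigma=0$ and at $\sigma=0.367$, where it equals 0.031. Hence $F>0$.

At $q=0.125$ one has $E=3.92876$, $y=6.097$, $a_2=0.80151$, $U=0.2684$, $V=-0.7440$, and
\[
Q=-0.0515+0.892\,\sigma-4.856\,\sigma^2 .
\]
The discriminant is $-0.20$, so $Q<0$ everywhere and $F<0$.

Since $F$ is continuous between these two values of $q$, it has a zero there. This proves (\ref{Ev}).

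\medskip
In the opposite direction one more real condition is needed, and we take it from the dip. If the decay produces $D_s^+D_s^-$ directly, the spectrum is proportional to $k_1|f_{11}|^2$. This source dominates in the fit of \cite{yan}. By (\ref{f}), the spectrum vanishes at the $J/\psi\phi$ threshold when $b(E_2)=0$, which is the limiting case of the dip mechanism of \cite{dgz}. This condition contains neither of the numbers (\ref{exp}).

\medskip\noindent
{\bf Statement 3.} \emph{Let there be a virtual state at $E_v=3928$~MeV, and let $b(E_2)=0$. Then, for any $\Sigma$ of the form (\ref{Sigma}), there is a pole on sheet II with}
\be
\left|\,W-(4126.5-30.5\,i)~{\rm MeV}\right|<7.7~{\rm MeV}.
\label{disc}
\ee
\emph{In particular, $4118<M<4135$~MeV and $45<\Gamma<77$~MeV.}

\medskip
The proof has four steps. We use $\kappa\equiv\kappa_2$ as the variable, so that $E=E_2-\kappa^2/2\mu_2$.

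\emph{(i) Reduction to single-pole terms.} Put $\lambda=1/[2\mu_2(t-E_2)]$, so that $0\le\lambda<6.04$. The condition $b(E_2)=0$ means $\Sigma(E_2)=\nu_2$. Hence $\Sigma=\nu_2\int dw(\lambda)/(1+\lambda\kappa^2)$ with a positive measure of total weight one. At the virtual state $\kappa=\kappa_v=0.53759$ and $a_1=x=0.29315$, which fixes $z_1=x\,b(E_v)$. Therefore $F=\int dw\,F_\lambda$, where
\be
F_\lambda=b_\lambda(\kappa)-\frac{z_\lambda}{a_1},\qquad
b_\lambda(\kappa)=\kappa+\frac{\nu_2\lambda\kappa^2}{1+\lambda\kappa^2},\qquad
z_\lambda=x\,b_\lambda(\kappa_v)<0.208 .
\label{Fl}
\ee

\emph{(ii) The derivative in a disc.} Consider $|\kappa-\kappa_0|\le r$ with $\kappa_0=0.13+0.18i$ and $r=0.025$. At the centre
\[
\kappa_0^2=-0.0155+0.0468\,i,\quad k_1=0.61313-0.04896\,i,\quad a_1=0.37504-0.61313\,i .
\]
Throughout the disc
\[
0.197<|\kappa|<0.2471,\qquad 47.6^\circ<\arg\kappa<60.7^\circ,\qquad |\kappa^2-\kappa_0^2|<0.01173 .
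\]
Since $k_1^2=2\mu_1(E_2-E_1)-(\mu_1/\mu_2)\kappa^2$, both $k_1$ and $a_1$ differ from their central values by less than 0.0125. Each $F_\lambda$ is thus analytic in the disc, and
\be
\frac{dF_\lambda}{d\kappa}=1+\frac{2\nu_2\lambda\kappa}{(1+\lambda\kappa^2)^2}-z_\lambda T,\qquad
T=-\frac{i\mu_1\kappa}{\mu_2k_1a_1^2}.
\label{der}
\ee
The limits above give $|T|<1.06$ and $76^\circ<\arg T<96^\circ$, so $\re(z_\lambda T)<0.06$. They also give $0\le\arg(1+\lambda\kappa^2)<23^\circ$ and $|1+\lambda\kappa^2|^2<1.1$. The middle term of (\ref{der}) then has its argument between $0$ and $60.7^\circ$. Its real part is at least $2\nu_2\lambda\cdot0.197\cos60.7^\circ/1.1\ge0.046\lambda$. Hence
\be
\re\frac{dF_\lambda}{d\kappa}\ge m_\lambda\equiv0.94+0.046\,\lambda .
\label{m}
\ee

\emph{(iii) The value at the centre.} We show that
\be
|F_\lambda(\kappa_0)|<r\,m_\lambda\qquad\mbox{for }0\le\lambda\le6.04 .
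\label{centre}
\ee
The values at five points are given in Table~\ref{t1}.

\begin{table}[h!]
\caption{The values of $10^3F_\lambda(\kappa_0)$ and of the bound $10^3\,r\,m_\lambda$}
\label{t1}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\lambda$ & $10^3F_\lambda(\kappa_0)$ & modulus & bound\\ \hline
0 & $15.6-7.0\,i$ & 17.1 & 23.5\\
1 & $-0.6-15.0\,i$ & 15.0 & 24.6\\
2 & $-11.0-14.7\,i$ & 18.3 & 25.8\\
4 & $-21.3-2.3\,i$ & 21.5 & 28.1\\
6.04 & $-21.7+17.4\,i$ & 27.9 & 30.4\\ \hline
\end{tabular}
\end{center}
\end{table}

Using $|1+\lambda\kappa_0^2|>0.949$ and $|x/a_1|<0.408$, we find from (\ref{Fl})
\[
\left|\frac{\partial^2F_\lambda(\kappa_0)}{\partial\lambda^2}\right|
\le\frac{2\nu_2|\kappa_0|^4}{|1+\lambda\kappa_0^2|^3}+\frac{2\nu_2|x/a_1|\,\kappa_v^4}{(1+\lambda\kappa_v^2)^3}
<0.0016+\frac{0.0181}{(1+0.289\lambda)^3}.
\]
On an interval of length $\ell$, the error of linear interpolation is at most $\ell^2/8$ times the largest modulus of the second derivative. In the units of Table~\ref{t1}, the errors on its four intervals are below 2.5, 1.3, 3.2 and 1.8. The margins at the two ends of these intervals exceed 6.3, 7.4, 6.5 and 2.5, respectively. The modulus of a linear function is convex and $m_\lambda$ is linear, so (\ref{centre}) follows.

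\emph{(iv) Counting the zeros.} Integrate (\ref{der}) along a radius and use (\ref{m}) and (\ref{centre}). On the circle $|\kappa-\kappa_0|=r$ this gives
\[
\re\frac{F_\lambda(\kappa)}{\kappa-\kappa_0}\ge m_\lambda-\frac{|F_\lambda(\kappa_0)|}{r}>0 .
\]
The real part stays positive after averaging with $dw$. So $F$ winds around the origin once, as $\kappa-\kappa_0$ does, and has exactly one zero in the disc. There $b=z_1/a_1\ne0$, so the zero is a pole of $f_{11}$. It lies on sheet II, and $|\kappa^2-\kappa_0^2|/2\mu_2<7.65$~MeV gives (\ref{disc}).

\medskip
Neither statement assumes a value of $z_1/z_3$. For example, the heavy-quark spin ratio $z_1=3z_3$ (cf.\ \cite{yan}) satisfies the conditions of Statement 3 with $\Sigma=c+z_3/a_3$, $z_1=0.162$ and $c=0.204$. The pole of that model therefore also lies in (\ref{disc}).

\section{The masses and widths of the $cs\bar c\bar s$ states}

Definite values are obtained in the three-channel case, where the pole equation is linear in the couplings:
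\be
a_2(E)=\frac{z_1}{a_1(E)}+\frac{z_3}{a_3(E)} .
\label{three}
\ee
We fix them in three ways. The errors are propagated from the inputs only, with the errors in (\ref{exp}) added in quadrature and treated as uncorrelated.

\begin{description}
\item{\bf A)} The numbers (\ref{exp}) are taken as the pole on sheet II. Then (\ref{three}) gives $z_1=0.192(26)$ and $z_3=0.221(31)$. The virtual state is predicted at $q=0.112(44)$, that is, $E_v=3930^{+4}_{-6}$~MeV.

\item{\bf B)} The inputs are $E_v=3928(3)$~MeV \cite{ji1} and $b(E_2)=0$. Then $z_3=\nu_2a_3(E_2)=0.235$ and $z_1=x\,b(E_v)=0.178(12)$. The second pole is predicted at $M=4128(2)$~MeV with $\Gamma=65(8)$~MeV.

\item{\bf C)} The only input is $E_v$, and a single coupling $z_1=z_3$ is assumed. It equals $a_1a_2a_3/(a_1+a_3)$ at $E_v$, that is, 0.189(11). The second pole is predicted at $M=4138(1)$~MeV with $\Gamma=49(12)$~MeV. The dip is now also a prediction, since $b(E_2)=0.052$ comes out small.
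\end{description}
The complex roots can be checked by inserting the entries of Table~\ref{t2} into (\ref{three}). The results are compared with earlier work and with the data in Table~\ref{t3}.

\begin{table}[h!]
\caption{The terms of Eq.~(\ref{three}) at the complex pole}
\label{t2}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $W$ (MeV) & $a_2$ & $1/a_1$ & $1/a_3$\\ \hline
A & $4133.0-33.5i$ & $0.391+0.203i$ & $0.704+1.184i$ & $1.158-0.107i$\\
B & $4128.1-32.4i$ & $0.397+0.188i$ & $0.719+1.189i$ & $1.145-0.099i$\\
C & $4137.6-24.3i$ & $0.357+0.202i$ & $0.707+1.154i$ & $1.181-0.083i$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h!]
\caption{The $X(3960)$ virtual state and the mass and width of the $X_0(4140)$ (in MeV). The ranges from Statements 2 and 3 refer to the central values of the inputs}
\label{t3}
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & $E_v$ & $M$ & $\Gamma$\\ \hline
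ERM with complex $z$, fit \cite{bs} & -- & 4120(20) & 100\\
Three channels, fit \cite{yan} & $3904^{+5}_{-15}$ & $4106^{+10}_{-58}$ & $\approx49$\\ \hline
Any $\Sigma$, Statement 2 & 3928.7--3933.1 & input & input\\
Any $\Sigma$, Statement 3 & input & 4118--4135 & 45--77\\
Three channels, A & $3930^{+4}_{-6}$ & input & input\\
Three channels, B & input & 4128(2) & 65(8)\\
Three channels, C & input & 4138(1) & 49(12)\\ \hline
From the data \cite{ji1,lhcb} & 3928(3) & 4133(8) & 67(18)\\ \hline
\end{tabular}
\end{center}
\end{table}

Each prediction in rows A--C agrees with the last row of Table~\ref{t3} within one combined standard deviation. The line shapes of case B are given in Table~\ref{t4}. They show a maximum about 10~MeV above the $D_s^+D_s^-$ threshold and the dip at the $J/\psi\phi$ threshold. For this source the scalar $J/\psi\phi$ yield at 4140~MeV is predicted to be about 1.5 times the $D_s^+D_s^-$ yield.

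\begin{table}[h!]
\caption{The line shapes (in GeV$^{-1}$) in case B}
\label{t4}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$E$ (MeV) & 3940 & 3945 & 3960 & 4000 & 4050 & 4100 & 4116.4 & 4140 & 4200\\ \hline
$k_1|f_{11}|^2$ & 3.82 & 4.28 & 3.81 & 2.78 & 2.06 & 0.79 & 0 & 0.23 & 0.42\\
$k_2|f_{21}|^2$ & -- & -- & -- & -- & -- & -- & 0 & 0.34 & 0.27\\ \hline
\end{tabular}
\end{center}
\end{table}

Three uncertainties are not contained in the quoted errors.

First, the last row of Table~\ref{t3} depends on the parametrization. The value of $E_v$ comes from a single-channel fit, and the pole moves into the complex plane when $D\bar D$ is included \cite{ji2}. The numbers (\ref{exp}) are Breit--Wigner parameters, and reading them as a pole on sheet II is an assumption. Our pole lies beyond the $J/\psi\phi$ threshold, so on the real axis it appears as a dip at that threshold. The LHCb fit with a threshold dip is worse than the Breit--Wigner fit by 6.0 units of $-2\ln{\cal L}$, which the collaboration does not regard as decisive \cite{lhcb}.

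Second, $b(E_2)=0$ is an idealization of the observed dip. Linearizing (\ref{three}) about case B at fixed $E_v$ gives $\delta M\simeq0.20\,b(E_2)$ and $\delta\Gamma\simeq-0.27\,b(E_2)$. This accounts for most of the difference between cases B and C.

Third, $\nu_1$ is taken from the wave-function calculation used in \cite{bs}. A 10\% change in it moves $E_v$ by about 4~MeV in case A. In case B it moves $M$ by less than 1~MeV and $\Gamma$ by about 16~MeV, to first order.

\section{The $X(3915)$ resonance}

By (\ref{excl}), recoupling alone cannot produce the $X(3915)$ as an ordinary resonance. In \cite{bs} a $c\bar c$ state was suggested as the third channel, so we now enlarge the model.

Allow any number of channels and of discrete levels, with amplitudes $\xi$ and a real symmetric mass matrix $\hat h$. All real couplings are allowed, except that $J/\psi\omega$ still couples directly only to $D\bar D$ and $D^*\bar D^*$, as the OZI rule suggests. At an ordinary resonance $W$,
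\be
(\hat M-i\hat k)u+\hat g\,\xi=0,\qquad(\hat h-W)\xi+\hat g^Tu=0 .
\label{sys}
\ee
Multiply these equations by $u^\dagger$ and $\xi^\dagger$, add them, and take the imaginary part. In a closed channel $\kappa_j=\alpha_j+i\beta_j$ with $\alpha_j\beta_j=\mu_j\Gamma/2$. We obtain the usual flux balance for a decaying state,
\be
\sum_{\rm open}p_i|u_i|^2=\frac\Gamma2N,\qquad N=\xi^\dagger\xi+\sum_{\rm closed}\frac{\mu_j|u_j|^2}{\alpha_j},\qquad p_i=\re k_i .
\label{flux}
\ee
The imaginary part of (\ref{loop}) shows that $\mu_j|u_j|^2/\alpha_j=\langle\psi_j|\psi_j\rangle$. Thus $P=\mu_3|u_3|^2/(\alpha_3N)$ is the weight of $D^*\bar D^*$ in the normalizable part of the state.

The $J/\psi\omega$ row of (\ref{sys}) reads $\sqrt{z_3}\,u_3=-a_2u_2-\sqrt{z_1}\,u_1$. The Cauchy--Schwarz inequality gives
\[
z_3|u_3|^2\le\left(\frac{|a_2|^2}{p_2}+\frac{z_1}{p_1}\right)\left(p_1|u_1|^2+p_2|u_2|^2\right).
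\]
Combining this with (\ref{flux}), we arrive at
\be
P\le\frac{\mu_3\Gamma}{2\alpha_3z_3}\left(\frac{|a_2|^2}{p_2}+\frac{z_1}{p_1}\right).
\label{P}
\ee

For $W=(3922.1-10i)$~MeV and the parameters of item {\bf 2)} one has $p_1=0.592$, $p_2=0.232$, $|a_2|^2=0.0874$ and $\alpha_3=0.437$. Then
\be
P\le\frac{0.0087~{\rm GeV}^2+0.039\,z_1}{z_3}.
\ee
We leave $z_1$ free, since lattice results on the $D\bar D$ interaction disagree \cite{prel,wil}. With the real coupling $z_3=0.18$~GeV$^2$ of \cite{bs}, the bound is 5\% for $z_1=0$, 9\% for $z_1=z_3$ and 17\% for $z_1=3z_3$. At this coupling a scalar $X(3915)$ must consist mainly of other components, for example $c\bar c$ or $D_s\bar D_s$. We do not calculate its mass or width.

\section{Conclusions}

We have studied the ERM with real couplings and an arbitrary set of higher channels. Within this model the following results are obtained.
\begin{enumerate}
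\item A second-sheet pole with the measured $X_0(4140)$ parameters requires a $D_s^+D_s^-$ virtual state at 3928.7--3933.1~MeV, whatever the couplings. This agrees with the pole extracted from the $X(3960)$ peak.
\item A virtual state at 3928~MeV and a complete dip at the $J/\psi\phi$ threshold require a pole within 7.7~MeV of $(4126.5-30.5i)$~MeV. With three channels $M=4128(2)$~MeV and $\Gamma=65(8)$~MeV, with no parameter adjusted to either number.
\item Recoupling gives no ordinary resonance narrower than $2\nu_1^2/\mu_1$ in the intervals (\ref{excl}), which contain the $X(3915)$ and $X_0(4140)$ masses.
\item If the $X(3915)$ is a scalar produced with the help of further channels or $c\bar c$ levels, its small width limits its $D^*\bar D^*$ weight by (\ref{P}).
\end{enumerate}
The first two results can be tested by extracting both poles from a larger $B^+\to D_s^+D_s^-K^+$ sample with a unitary amplitude. Poles that cannot satisfy (\ref{Q}) for any positive measure would exclude the model of Section 2 with the present $\nu_i$, whichever higher channels are included.

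\begin{thebibliography}{99}
\bibitem{belle} K.~Abe et al. (Belle Collab.), Phys. Rev. Lett. {\bf 94}, 182002 (2005).
\bibitem{pdg} S.~Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{lhcb} R.~Aaij et al. (LHCb Collab.), Phys. Rev. Lett. {\bf 131}, 071901 (2023), arXiv:2210.15153.
\bibitem{bs} A.~M.~Badalian and Yu.~A.~Simonov, Eur. Phys. J. C {\bf 83}, 410 (2023), arXiv:2301.13597.
\bibitem{sim} Yu.~A.~Simonov, arXiv:2209.03697.
\bibitem{ji1} T.~Ji, X.-K.~Dong, M.~Albaladejo, M.-L.~Du, F.-K.~Guo and J.~Nieves, Phys. Rev. D {\bf 106}, 094002 (2022), arXiv:2207.08563.
\bibitem{bayar} M.~Bayar, A.~Feijoo and E.~Oset, Phys. Rev. D {\bf 107}, 034007 (2023), arXiv:2207.08490.
\bibitem{ji2} T.~Ji, X.-K.~Dong, M.~Albaladejo, M.-L.~Du, F.-K.~Guo, J.~Nieves and B.-S.~Zou, arXiv:2212.00631.
\bibitem{two} \emph{Two scalars, two mechanisms, one picture: $\chi_{c0}(3930)$ and $\chi_{c0}(3960)$}, arXiv:2612.08800.
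\bibitem{dh} Z.-M.~Ding and J.~He, arXiv:2308.14264.
\bibitem{li} S.-Y.~Li, Y.-R.~Liu, Z.-L.~Man, Z.-G.~Si and J.~Wu, arXiv:2308.06768.
\bibitem{yan} M.-J.~Yan, arXiv:2602.17125.
\bibitem{dgz} X.-K.~Dong, F.-K.~Guo and B.-S.~Zou, Phys. Rev. Lett. {\bf 126}, 152001 (2021), arXiv:2011.14517.
\bibitem{kn} M.~G.~Krein and A.~A.~Nudelman, \emph{The Markov Moment Problem and Extremal Problems} (AMS, Providence, 1977).
\bibitem{bkps} A.~M.~Badalian, L.~P.~Kok, M.~I.~Polikarpov and Yu.~A.~Simonov, Phys. Rept. {\bf 82}, 31 (1982).
\bibitem{prel} S.~Prelovsek et al., JHEP {\bf 06}, 035 (2021), arXiv:2011.02542.
\bibitem{wil} D.~J.~Wilson, J.~J.~Dudek, R.~G.~Edwards and C.~E.~Thomas, arXiv:2602.09862.
\end{thebibliography}

\end{document}
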